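# A short proof of the Farkas–Kristály–Varga theorems on singular Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas, Kristály and Varga proved existence, uniqueness, comparison and rigidity theorems for the Poisson equation with a Hardy potential on Finsler–Hadamard manifolds. We derive them from one monotonicity inequality and the Jacobi equation. The proof uses no calculus of variations, rearrangement or volume comparison, and it removes the reversibility constant from the parameter range. A final section, not needed for this proof, reaches the optimal range.

## 1. Results

Let $(M,F)$ be an $n$-dimensional Finsler manifold, not necessarily reversible, with fundamental tensor $g_y$, dual norm $F^*$ and Legendre transform $J^*:T^*M\to TM$. Integrals and divergences refer to the Busemann–Hausdorff measure $\mathsf m$. Put $\nabla u=J^*(du)$ and $\Delta u=\operatorname{div}\nabla u$. The reversibility and uniformity constants are
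$$r_F=\sup\frac{F(y)}{F(-y)}\ge1,\qquad l_F=\inf\frac{g_v(y,y)}{g_w(y,y)}\le1,$$
where $y,v,w$ are nonzero vectors at a common point.

Except in Theorem 2, we assume that $n\ge3$ and that $M$ is *Finsler–Hadamard*: simply connected and forward complete, with flag curvature $\mathbf K\le0$. We also assume that the mean covariation $\mathbf S$ vanishes, which is automatic for Berwald spaces [S1].

Fix $o\in M$ and put
$$r=d_F(o,\cdot),\qquad B_\rho=\{r<\rho\},\qquad \bar\mu=\frac{(n-2)^2}4,\qquad Lu=\Delta(-u)-\mu\frac u{r^2}.$$
Let $\Omega\ni o$ be an open set on which $r$ is bounded. It is relatively compact, so the Finsler Sobolev space $W_0^{1,2}(\Omega,F,\mathsf m)$ is the ordinary space $H^1_0(\Omega)$. The problem is
$$Lu=1,\qquad u\in H^1_0(\Omega).\tag{P}$$

For $c\le0$, let $s_c''+cs_c=0$, $s_c(0)=0$, $s_c'(0)=1$, and put $\mathrm{ct}_c=s_c'/s_c$. For $0\le\mu<\bar\mu$, the *profile* $\sigma_{\mu,\rho,c}$ is the unique solution on $(0,\rho]$ of
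$$f''+(n-1)\,\mathrm{ct}_c\,f'+\mu\frac f{t^2}+1=0,\qquad f(\rho)=0,\qquad\int_0^\rho f'^2t^{n-1}dt<\infty.\tag{Q}$$
Its existence and uniqueness are proved in Lemma 6.

**Theorem 1.** *Let $l_F>0$ and $0\le\mu<l_F\bar\mu$.*

**(a)** *For every $\kappa\in L^2(\Omega)$, the equation $Lu=\kappa$ has exactly one weak solution $u\in H^1_0(\Omega)$. If $\kappa\ge0$, then $u\ge0$.*

**(b)** *Suppose $c_1\le\mathbf K\le c_2\le0$. Put $\rho_1=\sup\{\rho:B_\rho\subset\Omega\}$ and $\rho_2=\inf\{\rho:\Omega\subset B_\rho\}$. The solution of* (P) *satisfies*
$$\sigma_{\mu,\rho_1,c_1}(r)\le u\ \text{ a.e. in }B_{\rho_1},\qquad u\le\sigma_{\mu,\rho_2,c_2}(r)\ \text{ a.e. in }\Omega.$$

**(c)** *Suppose $\mathbf K\le c\le0$. Then $\sigma_{\mu,\rho,c}(r)$ solves $Lu=1$ pointwise in $B_\rho\setminus\{o\}$ if and only if $\mathbf K(\cdot\,;\dot\gamma(t))=c$ for all unit speed geodesics $\gamma$ from $o$ and all $t\in[0,\rho)$. In that case it is the unique solution, weak or pointwise, of* (P) *on $B_\rho$.*

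**(d)** *If $M$ is Berwald and $c=0$, the conditions in* (c) *hold for all $\rho$ if and only if $M$ is isometric to a Minkowski space. If $M$ is Riemannian with $\mathbf K\le c$, they hold for all $\rho$ if and only if $M$ is the space form of curvature $c$. In both cases, if they hold for one pair $(o,\mu)$, they therefore hold for all.*

Pointwise solutions are understood to be $C^2$ away from $o$ and to lie in $H^1_0$. Without a restriction at $o$, uniqueness fails already for the Euclidean Laplacian.

**Theorem 2.** *Let $(M,F)$ be any Finsler manifold with $r_F<\infty$. Put $F_s(y)^2=\frac12(F(y)^2+F(-y)^2)$ and $\|u\|_G^2=\int(G^*(du)^2+u^2)\,d\mathsf m$ for $G=F,F_s$. Then*
$$\Big(\frac{1+r_F^2}2\Big)^{-1/2}\|u\|_F\le\|u\|_{F_s}\le\Big(\frac{1+r_F^{-2}}2\Big)^{-1/2}\|u\|_F .$$
*The closure $W_0^{1,2}(M,F,\mathsf m)$ of $C_c^\infty(M)$, with the norm $\|\cdot\|_{F_s}$, is isomorphic to a Hilbert space. In particular it is a reflexive Banach space.*

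### Previous work and what is new

Farkas, Kristály and Varga proved Theorem 1 for $\mu<l_Fr_F^{-2}\bar\mu$ and $0\le\kappa\in L^\infty$ [FKV, Theorems 1.2–1.5 and 5.1, Corollary 1.1]. Theorem 2 contains their Theorem 1.1. Their Hardy inequality has since been extended and reproved, for example in [YZS, MPV], but I know of no other proof of their results on (P).

The contribution here is a simpler proof, given in Sections 2–4.

| Step | In [FKV] | Here |
|---|---|---|
| Existence, uniqueness, sign | Reflexivity theorem, strict convexity of the energy, an eigenvalue bound, the direct method, a separate comparison principle | One inequality and the contraction principle |
| The profile | Rearrangement in space forms, Pólya–Szegő and Hardy–Littlewood inequalities, elliptic regularity | Uniqueness gives symmetry; integrate once |
| Radial rigidity | An auxiliary equation, Stokes' formula, an ODE for volumes, the equality case of volume comparison | A positive semidefinite matrix with zero trace vanishes |
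| Berwald rigidity | Volume growth at every base point, volume rigidity again, the structure of flat Berwald spaces | $d\exp_o$ is parallel transport |

The individual tools are classical. The test function $(u-v)^+$ is used in [FKV, Proposition 5.1], the contraction argument is Zarantonello's [Z], and the argument for (d) is É. Cartan's. The factor $r_F^{-2}$ disappears because we use Hardy's inequality for the radial derivative alone, as Nguyen [N] does in the Riemannian case. That inequality is unchanged under $w\mapsto-w$.

Section 5 proves Theorem 2, which is not used elsewhere. Section 6 gives an extension that appears to be new: for nonnegative solutions of (P), one can drop $l_F>0$ and allow every $\mu<\bar\mu$.

## 2. The Laplacian of the distance

We use the following textbook facts [BCS, Chapters 5, 6, 9; S2].

* The map $\exp_o$ is a $C^1$ diffeomorphism, smooth away from $0$, and $r(\exp_oy)=F(y)$. The field $T=\nabla r$ is the velocity field of the unit speed geodesics from $o$.
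* Along such a geodesic, take a parallel $g_T$-orthonormal frame of $T^\perp$. The normal Jacobi fields vanishing at $o$ are $Y(t)e$, $e\in\mathbb R^{n-1}$, where
$$Y''+RY=0,\qquad Y(0)=0,\qquad Y'(0)=I.$$
Here $Y(t)$ is invertible for $t>0$, and $R$ is symmetric. The numbers $\langle Re,e\rangle$ with $|e|=1$ are the flag curvatures with pole $T$.

By definition, $\mathbf S=0$ says that $\mathsf m$ and the volume of $g_T$ have constant ratio along the geodesic. So on each ray the polar density of $\mathsf m$ is a constant multiple of $\det Y$. Hence
$$\Delta r=(\log\det Y)'=\operatorname{tr}U,\qquad U:=Y'Y^{-1},\qquad U'+U^2+R=0.\tag{1}$$
The matrix $U$ is symmetric, because $Y^{\mathsf T}Y'-Y'^{\mathsf T}Y$ is constant and vanishes at $0$.

The inequalities in the next lemma are known [WX]. We include the usual proof, since it also gives the equality case.

**Lemma 3.** *Let $c\le0$.*

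1. *If $\mathbf K\le c$, then $\Delta r\ge(n-1)\mathrm{ct}_c(r)$. Equality holds throughout $B_\rho\setminus\{o\}$ if and only if $R=cI$ on $[0,\rho)$ along every ray.*
2. *If $\mathbf K\ge c$, then $\Delta r\le(n-1)\mathrm{ct}_c(r)$.*

*Proof.* For part 1, let $Z=Ye$ with $e\neq0$, and let $j=|Z|$. Then
$$jj''=|Z'|^2-j'^2-\langle RZ,Z\rangle\ge-cj^2.$$
So $j's_c-js_c'$ is nondecreasing, and it tends to $0$ at $0$. Thus $\langle UZ,Z\rangle/|Z|^2=j'/j\ge\mathrm{ct}_c$, which means $U-\mathrm{ct}_cI\ge0$. Taking the trace gives the inequality. If the trace vanishes on $(0,\rho)$, then $U=\mathrm{ct}_cI$, and (1) gives $R=cI$. Conversely, $R=cI$ gives $Y=s_cI$.

For part 2, let $j=(\det Y)^{1/(n-1)}$. From (1) and $(\operatorname{tr}U)^2\le(n-1)\operatorname{tr}U^2$ we get $j''/j\le-\operatorname{tr}R/(n-1)\le-c$. The same argument now gives $j'/j\le\mathrm{ct}_c$. ∎

## 3. The monotonicity inequality

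Write $X=H_0^1(\Omega)$, and let $|\cdot|$ be the norm of an auxiliary Riemannian metric. We use two standard Sobolev facts.

* **Density.** $C_c^\infty(\Omega\setminus\{o\})$ is dense in $X$, and nonnegative functions have nonnegative approximants. Indeed, cutting off a test function within distance $\varepsilon$ of $o$ costs energy $O(\varepsilon^{n-2})$.
* **Truncation.** If $u\in X$ and $0\le v\in H^1(\Omega)$, then $(u-v)^+\in X$.

**Lemma 4 (Hardy).** *For $w\in X$ we have $\bar\mu\int w^2/r^2\le\int(Tw)^2$, where $Tw=dw(T)$.*

*Proof.* Lemma 3 gives $\operatorname{div}(T/r)=\Delta r/r-1/r^2\ge(n-2)/r^2$. For $w\in C_c^\infty(\Omega\setminus\{o\})$, integration by parts yields
$$(n-2)\int\frac{w^2}{r^2}\le-2\int\frac wr\,Tw\le2\,\|w/r\|_2\,\|Tw\|_2.\tag{2}$$
Density and Fatou's lemma finish the proof. ∎

Since $r$ is bounded, $\|w\|:=\|dw\|_2$ is therefore a Hilbert norm on $X$, equivalent to the usual one. A cutoff near $o$ also shows that $u/r\in L^2$ for all $u\in H^1(\Omega)$. With $A(\xi)=-J^*(-\xi)$, the weak form of $L$ is
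$$\langle Lu,\varphi\rangle=\int A(du)\cdot d\varphi-\mu\int\frac{u\varphi}{r^2}\qquad(u\in H^1(\Omega),\ \varphi\in X).$$
Weak inequalities are tested against $\varphi\ge0$. By density, if $u\in H^1(\Omega)$ is $C^2$ away from $o$ and satisfies $Lu\le1$, $Lu\ge1$ or $Lu=1$ there, then it does so weakly in $\Omega$.

At $\xi\ne0$, the derivative of $A$ is $g_y^{-1}$, where $y=J^*(-\xi)$. By compactness and homogeneity, these forms are uniformly comparable to $|\cdot|^2$ over $\overline\Omega$. Since $g_T(T,T)=1$, Cauchy–Schwarz also gives, for every covector $\zeta$,
$$\zeta(T)^2\le g_y^{-1}(\zeta,\zeta)\,g_y(T,T)\le l_F^{-1}g_y^{-1}(\zeta,\zeta).$$
Take $\zeta=\xi-\eta$ and integrate along the segment from $\eta$ to $\xi$. For some $C=C(\Omega)$ we obtain
$$|A(\xi)-A(\eta)|\le C|\zeta|,\qquad(A(\xi)-A(\eta))\cdot\zeta\ge\max\{C^{-1}|\zeta|^2,\ l_F\,\zeta(T)^2\}.\tag{3}$$

**Lemma 5.** *Let $0\le\mu<l_F\bar\mu$. There is $\delta>0$ with the following property. If $u,v\in H^1(\Omega)$, if $w$ is either $u-v$ or $(u-v)^+$, and if $w\in X$, then*
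$$\langle Lu-Lv,w\rangle\ge\delta\|w\|^2.$$

*Proof.* Put $D=\int(A(du)-A(dv))\cdot dw$. Almost everywhere, $(w,dw)$ equals $(u-v,du-dv)$ or $(0,0)$. By (3) and Lemma 4, $D\ge C^{-1}\|w\|^2$ and $D\ge l_F\bar\mu\int w^2/r^2$. Therefore
$$\langle Lu-Lv,w\rangle=D-\mu\int\frac{w^2}{r^2}\ge\Big(1-\frac\mu{l_F\bar\mu}\Big)C^{-1}\|w\|^2.\qquad∎$$

The choice $w=(u-v)^+$ gives the comparison principle:
$$Lu\le Lv\ \text{ and }\ (u-v)^+\in X\quad\Longrightarrow\quad u\le v.\tag{4}$$

**Proof of Theorem 1(a).** Identify $X^*$ with $X$, so that $\kappa$ and $Lu$ are regarded as elements of $X$. By (3) and Lemma 4, $L:X\to X$ is Lipschitz, say with constant $\Lambda$. By Lemma 5, the map $\Phi u=u-\tau(Lu-\kappa)$ satisfies
$$\|\Phi u-\Phi v\|^2\le(1-2\tau\delta+\tau^2\Lambda^2)\|u-v\|^2.$$
For small $\tau>0$ it is a contraction, and its unique fixed point is the unique solution. If $\kappa\ge0$, then $L0\le Lu$, so $u\ge0$ by (4). ∎

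## 4. The profile, the bounds and rigidity

Let $f\in C^2(0,\rho]$. If $f'\le0$, or if $F$ is Riemannian, then $A(d(f(r)))=f'(r)T$. Hence, away from $o$,
$$L(f(r))=-f''(r)-f'(r)\Delta r-\mu f(r)/r^2.\tag{5}$$
If $f$ satisfies the two side conditions in (Q), then $f(r)\in H_0^1(B_\rho)$. Indeed, the Lipschitz functions $f(\max\{r,\varepsilon\})$ vanish on $\partial B_\rho$. They are Cauchy for $\|\cdot\|$ as $\varepsilon\to0$, because the polar density on $B_\rho$ is comparable to $t^{n-1}$.

**Lemma 6.** *For $0\le\mu<\bar\mu$, problem* (Q) *has exactly one solution $\sigma$. It is smooth and nonnegative, and $\sigma'<0$ on $(0,\rho]$.*

*Proof.* Work on the ball of radius $\rho$ in the Riemannian space form of curvature $c$. There $l_F=1$ and $\Delta r=(n-1)\mathrm{ct}_c(r)$. By (5), each solution of (Q) gives a solution of (P), so Theorem 1(a) gives uniqueness.

For existence, let $u\ge0$ solve (P) on this ball. Being unique, $u$ is invariant under rotations. So $u=\sigma(r)$, where $\sigma$ is locally absolutely continuous on $(0,\rho]$ and satisfies the side conditions in (Q). Testing with $\varphi=\int_r^\rho\eta(t)\,dt$, for arbitrary $\eta\in C_c^\infty(0,\rho)$, gives
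$$-s_c(t)^{n-1}\sigma'(t)=\int_0^t\Big(1+\mu\frac{\sigma(\tau)}{\tau^2}\Big)s_c(\tau)^{n-1}d\tau>0.$$
This identity shows inductively that $\sigma$ is smooth. Differentiating it gives (Q). ∎

For $\sigma=\sigma_{\mu,\rho,c}$, equations (5) and (Q) give the following identity on $M$:
$$L(\sigma(r))=1+|\sigma'(r)|\,\big(\Delta r-(n-1)\mathrm{ct}_c(r)\big)\quad\text{in }B_\rho\setminus\{o\}.\tag{6}$$

**Proof of Theorem 1(b).** Put $v_i=\sigma_{\mu,\rho_i,c_i}(r)$. By (6) and Lemma 3, $Lv_1\le1$ in $B_{\rho_1}\subset\Omega$, and $Lv_2\ge1$ in $B_{\rho_2}\supset\Omega$. Since $u,v_2\ge0$, truncation gives $(v_1-u)^+\in H_0^1(B_{\rho_1})$ and $(u-v_2)^+\in H^1_0(\Omega)$. Apply (4) on these two sets. ∎

**Proof of Theorem 1(c).** Since $\sigma'\ne0$, identity (6) shows that $L(\sigma(r))=1$ exactly where $\Delta r=(n-1)\mathrm{ct}_c(r)$. The equivalence is therefore the equality case of Lemma 3. Pointwise solutions are weak solutions, so uniqueness follows from (a). ∎

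**Proof of Theorem 1(d).** Minkowski spaces have $\mathbf K=0$ and space forms have $\mathbf K=c$, so they satisfy the conditions in (c). Conversely, suppose those conditions hold for all $\rho$. Then $R=cI$ and $Y=s_cI$ along every ray.

In the Riemannian case, the metric in polar coordinates is then $dr^2+s_c(r)^2g_{S^{n-1}}$. This is the space form.

In the Berwald case $c=0$. So along $t\mapsto\exp_o(ty)$, the Jacobi field with $Z(0)=0$ and $Z'(0)=w$ is $Z(t)=tP_tw$, where $P_t$ is parallel transport. Hence
$$d(\exp_o)_y\,w=Z(1)=P_1w.$$
Parallel transport in a Berwald space preserves $F$ (Ichijyō; see [BCS, §10.1]). Thus the diffeomorphism $\exp_o$ is an isometry from the Minkowski space $(T_oM,F(o,\cdot))$ onto $M$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

In [FKV], reflexivity is deduced from the assertion that $W_0^{1,2}$ is a closed subspace of $L^2$. It is in fact a proper dense subspace, so we argue differently.

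Put $a^2=(1+r_F^{-2})/2\le1$ and $b^2=(1+r_F^2)/2\ge1$. Then $aF\le F_s\le bF$, so $b^{-1}F^*\le F_s^*\le a^{-1}F^*$. This gives the norm inequalities.

At a given point, choose $F_s$-unit vectors $e_1,\dots,e_n$ maximizing $|\det(e_1,\dots,e_n)|$ (an Auerbach basis). By Cramer's rule, every $F_s$-unit vector has coordinates in $[-1,1]$. Therefore
$$\max_i|\xi(e_i)|\le F_s^*(\xi)\le\sum_i|\xi(e_i)|.$$
Extend the basis to a local frame and put $q(\xi)=\sum_i\xi(e_i)^2$. By continuity, $q/(2n)\le F_s^{*2}\le2nq$ near the point. A partition of unity gives a Riemannian cometric $q$ with these bounds on all of $M$.

Thus $\|\cdot\|_F$ and $\|\cdot\|_{F_s}$ are both equivalent to the Hilbert norm $(\int(q(du)+u^2)\,d\mathsf m)^{1/2}$. So $W^{1,2}_0(M,F,\mathsf m)$ is the ordinary weighted Hilbert space $H_0^1(M,q,\mathsf m)$ with an equivalent norm. ∎

## 6. Supplement: the optimal range

**Theorem 7.** *Make no assumption on $l_F$ or $r_F$, and let $0\le\mu<\bar\mu$. Then* (P) *has exactly one nonnegative weak solution, and Theorem 1*(b)–(d) *hold within the class of nonnegative solutions. For $\mu\ge\bar\mu$, problem* (P) *has no nonnegative weak solution on a Euclidean ball centred at $o$.*

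*Proof.* Section 4 needs only a nonnegative solution, and (4) for nonnegative $u,v$ with $Lu\le1\le Lv$. The latter also gives uniqueness. Put $H(\xi)=F^*(-\xi)$ and $V=\mu/r^2$. Then
$$A(\xi)\cdot\xi=H(\xi)^2,\qquad A(\xi)\cdot\eta\le H(\xi)H(\eta).\tag{7}$$

*Existence.* On $X$, let
$$E(u)=\int\Big(\tfrac12H(du)^2-\tfrac12V(u^+)^2-u\Big).$$
The inequalities (2) extend to $X$, and $-Tw\le H(dw)$. So $\bar\mu\int w^2/r^2\le\int H(dw)^2$ for $w\ge0$. Hence $E$ is coercive and bounded below on nonnegative functions. Since $E(u^+)\le E(u)$, we can choose $u_k\ge0$ with $E(u_k)\le\inf E+2^{-k}$. The lattice identity gives
$$E(\max\{u,v\})=E(u)+E(v)-E(\min\{u,v\})\le E(u)+E(v)-\inf E.$$
By induction, $E(\max\{u_1,\dots,u_k\})\le\inf E+1$. These maxima are therefore bounded in $X$. Lemma 4 and monotone convergence give $V(\sup_ku_k)^2\in L^1$.

By Rellich's theorem, a subsequence of $(u_k)$ converges weakly and a.e. to some $u\ge0$. The gradient term of $E$ is weakly lower semicontinuous by convexity. The other terms converge by dominated convergence. So $u$ minimizes $E$, and $Lu=1$.

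*Comparison.* We truncate the Picone-type test functions of Brezis and Oswald [BO]; see [EOV] for an anisotropic use of their method. Let $0\le u,v\in H^1(\Omega)$ satisfy $Lu\le1\le Lv$ and $(u-v)^+\in X$. Fix $k\ge1$. On $W=\{u>v\}$, put $a=v/u$ and $b=\min\{u/v,k\}$, with $b=k$ where $v=0$. Define
$$\varphi=(1+a^2)u-2av=\frac{u^2-v^2}u,\qquad\psi_k=2bu-(1+b^2)v$$
on $W$, and let both vanish elsewhere. These are Lipschitz functions of $(u,v)$, of class $C^1$ where $u>v$, and
$$0\le\varphi\le2(u-v)^+\le\psi_k\le2k(u-v)^+.$$
So both lie in $X$. On $W$ we have $d\varphi=(1+a^2)du-2a\,dv$ and $d\psi_k=2b\,du-(1+b^2)dv$. By (7) and $2xy\le x^2+y^2$,
$$A(dv)\cdot d\psi_k\le H(du)^2-H(dv)^2\le A(du)\cdot d\varphi\quad\text{on }W.$$
Testing the two differential inequalities gives $\int(1+Vv)\psi_k\le\int(1+Vu)\varphi$. Since $u\varphi-v\psi_k=(u-bv)^2$ on $W$, this reads
$$\int_W(\psi_k-\varphi)\le\int_WV\big((u-kv)^+\big)^2.$$
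Let $k\to\infty$, using monotone convergence on the left and dominated convergence on the right:
$$\int_W(u^2-v^2)\Big(\frac1v-\frac1u\Big)\le\int_{W\cap\{v=0\}}Vu^2<\infty.$$
The left integrand is positive on $W$ and infinite where $v=0$. So $W\cap\{v=0\}$ is null. The right side then vanishes, and so $W$ is null.

*Sharpness.* The comparison argument works for every $\mu\ge0$. As in Lemma 6, a nonnegative solution on a Euclidean ball would therefore be radial, with a profile $f$ solving (Q) for $c=0$. Thus
$$f(t)=-\frac{t^2}{\mu+2n}+t^{1-n/2}p(\log t),\qquad p''+(\mu-\bar\mu)p=0.$$
Finite energy requires $p'-\frac{n-2}2p\in L^2(-\infty,\log\rho)$. For $\mu\ge\bar\mu$, the function $p$ is affine or sinusoidal, so this forces $p=0$. That contradicts $f(\rho)=0$. ∎
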